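\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\fA}{{\mathfrak{A}}}
\newcommand{\Char}{{\operatorname{char}\,}}
\newcommand{\Hom}{{\operatorname{Hom}}}
\newcommand{\Tr}{{\operatorname{Tr}}}
\newcommand{\fr}{{\operatorname{fr}}}
\newcommand{\GL}{{\operatorname{GL}}}
\newcommand{\AGL}{{\operatorname{AGL}}}
\newcommand{\SL}{{\operatorname{SL}}}
\newcommand{\SO}{{\operatorname{SO}}}
\newcommand{\PSU}{{\operatorname{U}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Sharp Bounds for Fixed Spaces of Semisimple Elements}
\author{Claude}
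\date{Autonomous unpublished manuscript}

\begin{abstract}
Guralnick and Malle showed that a nontrivial irreducible linear group of
degree $n$ has a semisimple element whose fixed space has dimension less than
$n/2$, and at most $3n/8$ if the characteristic $p$ does not divide $n$. We
replace $3/8$ by the optimal constant $1/3$, and obtain the same bound for all
primitive groups and for all groups in characteristic~$2$. For each odd $p$ we
show that $1/2$ is optimal, and we find the optimal constant for the groups
that are not extensions of an elementary abelian $2$-group by a $p$-group.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Let $k$ be a field of characteristic $p\ge0$ and let $G\ne1$ be an irreducible
subgroup of $\GL_n(k)=\GL(V)$. In his thesis \cite{Ne}, Neumann showed that if
$G$ is finite and solvable, then the fixed space $C_V(g)$ of some $g\in G$ has
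dimension at most $7n/18$. He conjectured that the right bound is $n/3$.
Guralnick and Malle \cite[Thm.~1.3]{GM1} established the bound $n/3$ for
every~$G$.

A question of Calegari, arising from his work with Gee on Galois
representations \cite{CG}, concerns instead the multiplicity of $1$ as a root
of the characteristic polynomial. This leads one to ask for a
\emph{semisimple} element with small fixed space. Put
$$\fr_V(g)=\frac{\dim C_V(g)}{\dim V},\qquad
  \mu(G)=\min\{\fr_V(g)\mid g\in G\text{ semisimple}\}.$$
The best general bounds known to us are those of \cite[Thm.~1.5]{GM2}:

\begin{thm}[Guralnick--Malle] \label{thm:GM}
 We have $\mu(G)<1/2$. If $p\nmid n$, then $\mu(G)\le3/8$. If $p=0$, or
 $p>n+2$, or $n$ is a prime having $2$ as a primitive root, then
 $\mu(G)\le1/3$.
\end{thm}

It is also shown in \cite{GM2} that $\mu(G)$ can exceed $1/3$: for a Mersenne
prime $p=2^a-1$, the Frobenius group of order $2^ap$ has an irreducible
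representation of degree $p$ in characteristic $p$ with $\mu=(p-1)/(2p)$.
For odd $p$, let us say that a finite group is of \emph{code type} if it is a
semidirect product $A\rtimes P$ with $A$ an elementary abelian $2$-group and
$P$ a $p$-group. An irreducible group of code type is monomial, and its
semisimple elements form a binary linear code. Finally, for odd $p$ set
$$c_p=\max\Big\{\frac7{18},\,\frac{3p+1}{8p}\Big\}.$$
Thus $c_3=5/12$, $c_5=2/5$, $c_7=11/28$, and $c_p=7/18$ for $p\ge11$.
Our main result is:

\begin{thm} \label{thm:main}
 Let $k$ be a field of characteristic $p\ge0$ and $G\ne1$ an irreducible
 subgroup of $\GL_n(k)=\GL(V)$. Then either $\mu(G)\le1/3$, or $G$ is finite,
 $p$ is odd, and all of the following hold.
 \begin{enumerate}[\rm(a)]
  \item The generalized Fitting subgroup $F^*(G)$ is a $2$-group, and $G$
   permutes transitively the summands of a decomposition
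   $V=V_1\oplus\cdots\oplus V_m$ with $p\mid m$.
  \item $\mu(G)\le\frac12(1-1/n_p)$, where $n_p$ is the $p$-part of $n$.
  \item $\mu(G)\le c_p$, unless $G$ is of code type.
 \end{enumerate}
\end{thm}

\begin{cor} \label{cor:third}
 There is a semisimple $g\in G$ with $\dim C_V(g)\le n/3$ in each of the
 following cases: $p\nmid n$; $p=2$; $p=3$ and $9\nmid n$; $G$ is primitive.
\end{cor}

The three-dimensional representations of $\fA_4$ (for $p\ne2,3$) and of
$\SO_3(k)$ (for $p\ne2$ and $k$ algebraically closed) show that $1/3$ cannot be
lowered in the first and last cases. The Mersenne examples give equality in
Theorem~\ref{thm:main}(b). We do not claim that (b) is attained for every $n$.
However, the constants $1/2$ and $c_p$ are optimal for each individual odd
prime, and so is $1/3$ for $p=2$:

\begin{thm} \label{thm:sharp}
 Let $k$ be algebraically closed of characteristic $p>0$. Let $G$ range over
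 the nontrivial finite irreducible linear groups over $k$, of all degrees.
 \begin{enumerate}[\rm(a)]
  \item The supremum of $\mu(G)$ is $1/3$ if $p=2$, and $1/2$ if $p$ is odd.
  \item If $p$ is odd, the supremum of $\mu(G)$ over the groups not of code
   type is $c_p$.
 \end{enumerate}
\end{thm}

In prime degree the exceptions can be described exactly. Identify a binary
cyclic code $C$ of length $p$ with a group of diagonal matrices with entries
$\pm1$. Let $G(C)$ be generated by $C$ and the cyclic shift of the coordinates.

\begin{thm} \label{thm:prime}
 Let $G$ be an irreducible subgroup of $\GL_n(k)$ with $n$ prime and
 $\Char k=p$. Then $\mu(G)>1/3$ if and only if $n=p$ is odd and $G$ is
 conjugate to $G(C)$ for a nonzero binary cyclic code $C$ of length $p$ in
 which every word has weight less than $2p/3$.
\end{thm}

If $2$ is a primitive root modulo $p$, then a nonzero cyclic code of length $p$
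contains the all-one word or all words of even weight, so there is no such $C$.
Hence Theorems~\ref{thm:main} and~\ref{thm:prime} contain every part of
Theorem~\ref{thm:GM}.

The constant $3/8$ in \cite{GM2} comes from applying Scott's Lemma \cite{Sc} to
a diagonal subgroup of a product of simple groups, which may have fixed vectors
in a tensor product. We use the generating triples of \cite{GM2}, and the
device from \cite{GM1,GM2} of multiplying a triple by scalars. But we choose
the coordinates of our element independently at random, and control tensor
products by an $\ell^2$-estimate for the distribution of eigenvalues. For
normal $2$-subgroups we refine the averaging over cosets used by Guralnick and
Mar\'oti \cite{GMa} and in \cite{GM1,GM2}. The upper bounds rely on the
classification of finite simple groups through \cite{FKS,Gu,GM1,GM2}; the
examples do not.

Groups with a component are treated in Section~\ref{sec:comp}, and normal
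$2$-subgroups in Section~\ref{sec:two}. Theorem~\ref{thm:main} is deduced in
Section~\ref{sec:general} and Theorem~\ref{thm:prime} in
Section~\ref{sec:prime}. Section~\ref{sec:ex} contains the examples needed for
Theorem~\ref{thm:sharp}. Groups act on the right.

\section{Groups with a Component} \label{sec:comp}

Our aim here is the bound $1/3$ for finite groups having a component, that is,
a quasi-simple subnormal subgroup. Let $k$ be algebraically closed of
characteristic $p>0$, so that the semisimple elements of a finite linear group
are its $p'$-elements. We need two known results.

\begin{thm}[{\cite[Thm.~1.7]{GM2}}] \label{thm:triples}
 A finite nonabelian simple group $S$ is generated by three $p'$-elements with
 product $1$, provided that $(S,p)\ne(\fA_5,5)$.
\end{thm}

\begin{lem}[Scott \cite{Sc}] \label{lem:scott}
 Let $h_1,h_2,h_3\in\GL(U)$ have product $1$. If $\langle h_1,h_2,h_3\rangle$
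 fixes no nonzero vector of $U$ or $U^*$, then $\sum_i\fr_U(h_i)\le1$.
\end{lem}

Let $y$ be a random $p'$-element of a finite group (with any distribution), and
let $U$ be a nonzero module for that group. For $\lambda\in k^\times$ let
$\nu_{y,U}(\lambda)$ be the expected value of
$\dim\ker_U(y-\lambda)/\dim U$. This is a finitely supported probability
measure on the roots of unity in $k$, and $\nu_{y,U}(1)$ is the expected value
of $\fr_U(y)$. For any such measure $\nu$ put
$\|\nu\|^2=\sum_\lambda\nu(\lambda)^2$, and let $w_m=w_m(\nu)$ be the total
mass of the elements of order $m$. Note that $w_m=0$ if $p\mid m$.

\begin{defn}
 The measure $\nu$ is \emph{admissible} if $\nu(\lambda)$ depends only on the
 order of $\lambda$, and
 \begin{equation} \label{eq:adm}
  w_1\le1/3,\qquad w_1+2w_2\le1,\qquad w_3\le2/3.
 \end{equation}
\end{defn}

\begin{lem} \label{lem:adm}
 Let $L$ be a finite quasi-simple group with $p\nmid|Z(L)|$. There is a random
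 $p'$-element $y$ of $L$ such that $\nu_{y,U}$ is admissible for every
 nontrivial irreducible $kL$-module $U$.
\end{lem}

\begin{proof}
We first find $p'$-elements $x_1,x_2,x_3\in L$ such that
$\nu=\frac13\sum_i\nu_{x_i,U}$ satisfies \eqref{eq:adm} for all such $U$.

Suppose that $(L/Z(L),p)\ne(\fA_5,5)$. Lift the first two members of a triple
as in Theorem~\ref{thm:triples} to $x_1,x_2\in L$, and put
$x_3=(x_1x_2)^{-1}$. These are $p'$-elements, since $Z(L)$ is a $p'$-group. As
$L$ is perfect, they generate $L$, and $\dim U\ge2$. If
$\lambda_1\lambda_2\lambda_3=1$, the maps $\lambda_i^{-1}x_i$ have product $1$
and generate an irreducible subgroup of $\GL(U)$. So Lemma~\ref{lem:scott}
gives $\sum_i\nu_{x_i,U}(\lambda_i)\le1$. Averaging over the three cyclic
shifts of $(\lambda,\lambda,\lambda^{-2})$, we get
$$2\nu(\lambda)+\nu(\lambda^{-2})\le1\qquad(\lambda\in k^\times).$$
Taking $\lambda$ of order $1$, $2$ and $3$, when such elements exist,
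yields~\eqref{eq:adm}.

In the remaining case $p=5$, $L$ is a quotient of $\SL_2(5)$, and $U$ is a
symmetric power of the natural module, of dimension $d\in\{2,3,4,5\}$. Let
$x_1=x_2$ and $x_3$ be the images of elements of $\SL_2(5)$ of orders $3$
and~$4$. An element with eigenvalues $\tau^{\pm1}$ on the natural module has
eigenvalues $\tau^{d-1},\tau^{d-3},\ldots,\tau^{1-d}$ on $U$. Hence for
$d=2,3,4,5$ the triple $(w_1,w_2,w_3)$ is respectively
$$\Big(0,0,\frac23\Big),\quad\Big(\frac13,\frac29,\frac49\Big),\quad
  \Big(\frac13,0,\frac13\Big),\quad\Big(\frac13,\frac2{15},\frac8{15}\Big),$$
and again \eqref{eq:adm} holds.

Now let $y=x_i^{\,j}$, where $i\in\{1,2,3\}$ and $j\in(\ZZ/|L|\ZZ)^\times$ are
independent and uniform. Then $\nu_{y,U}$ has the same masses $w_m$ as $\nu$,
and each of them is spread evenly over the elements of order $m$.
\end{proof}

An admissible measure can have $\|\nu\|^2=1/2$, for instance when $w_4=1$. The
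key point is that squaring with probability $1/3$ repairs this.

\begin{lem} \label{lem:norm}
 Let $\nu$ be admissible, let $\nu^{(2)}$ be its image under
 $\lambda\mapsto\lambda^2$, and put $\nu'=\frac23\nu+\frac13\nu^{(2)}$. Then
 $\|\nu'\|^2\le1/3$.
\end{lem}

\begin{proof}
For $m$ prime to $p$ let $u_m$ be the uniform measure on the elements of order
$m$. Put $v_m=u_m$ for odd $m$, and $v_m=\frac23u_m+\frac13u_{m/2}$ for even
$m$. Then $\nu'=\sum w_mv_m$. Write $a,b,c$ for $w_1,w_2,w_3$ and put
$d=1-a-b-c$. The measure $\nu'$ is a convex combination of the measures
$av_1+bv_2+cv_3+dv_m$ with $m\ge4$ (terms with index divisible by $p$ are
absent). So it suffices to bound the norm of each of these.

We have $\|v_1\|^2=1$, $\|v_2\|^2=5/9$ and $\|v_3\|^2=1/2$. For odd $m\ge5$ we
have $\|v_m\|^2\le1/4$. For even $m\ge4$ we have
$\|u_{m/2}\|^2\le2\|u_m\|^2$, whence $\|v_m\|^2\le\frac23\|u_m\|^2\le1/3$. The
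only nonzero inner products of $v_1$, $v_2$ or $v_3$ with a different $v_m$ are
$$\langle v_1,v_2\rangle=1/3,\qquad\langle v_2,v_4\rangle=2/9,\qquad
  \langle v_3,v_6\rangle=1/6.$$
Therefore $\|av_1+bv_2+cv_3+dv_m\|^2$ is at most
\begin{align*}
 Q&=a^2+\tfrac59b^2+\tfrac12c^2+\tfrac13d^2+\tfrac23ab+\tfrac49bd+\tfrac13cd\\
  &=\Big(a+\frac b3\Big)^2+\frac{(2b+d)^2}9+\frac{(3c+d)^2}{18}+\frac{d^2}6.
\end{align*}
By \eqref{eq:adm}, the point $(a,b)$ lies in the quadrilateral with vertices
$(0,0)$, $(\frac13,0)$, $(\frac13,\frac13)$, $(0,\frac12)$, and
$0\le c\le\min\{\frac23,1-a-b\}$. The vertices of this polytope, and the values
of $Q$ there, are as follows.
$$\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc|ccccc}
 a&0&\frac13&\frac13&0      &0      &\frac13&0      &\frac13&0\\
 b&0&0      &\frac13&\frac12&0      &0      &\frac13&\frac13&\frac12\\
 c&0&0      &0      &0      &\frac23&\frac23&\frac23&\frac13&\frac12\\
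 d&1&\frac23&\frac13&\frac12&\frac13&0      &0      &0      &0\\ \hline
 Q&\frac13&\frac7{27}&\frac13&\frac13&\frac13&\frac13&\frac{23}{81}
  &\frac{49}{162}&\frac{19}{72}
\end{array}$$
Since $Q$ is convex, it is at most $1/3$ on the whole polytope.
\end{proof}

\begin{prop} \label{prop:comp}
 If a finite irreducible group $G\le\GL(V)$ has a component, then
 $\mu(G)\le1/3$.
\end{prop}

\begin{proof}
Let $L_1,\ldots,L_t$ be the conjugates of a component. They commute with each
other, and their product $E$ is normal in $G$. As $O_p(G)=1$, each
$Z(L_i)\le Z(E)$ is a $p'$-group. By Clifford's theorem $V$ is a direct sum of
$G$-conjugate nontrivial irreducible $kE$-modules. Each of them has the form
$W=U_1\otimes\cdots\otimes U_t$ with $U_i$ an irreducible $kL_i$-module, and
the number $s\ge1$ of nontrivial $U_i$ is the same for all of them.

Let $y_i\in L_i$ be as in Lemma~\ref{lem:adm}. If $s=1$, put $g_i=y_i$. If
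$s\ge2$, put $g_i=y_i$ with probability $2/3$ and $g_i=y_i^2$ with probability
$1/3$. All choices are made independently. Then $g=g_1\cdots g_t$ is a random
$p'$-element, and $\nu_{g,W}$ is the convolution on $k^\times$ of the measures
$\nu_i=\nu_{g_i,U_i}$.

If $s=1$, then $\nu_{g,W}$ is admissible, so $\nu_{g,W}(1)\le1/3$. If $s\ge2$,
pick $i\ne j$ with $U_i$ and $U_j$ nontrivial. By the Cauchy--Schwarz
inequality and Lemma~\ref{lem:norm},
$$(\nu_i*\nu_j)(\lambda)\le\|\nu_i\|\,\|\nu_j\|\le1/3
  \qquad\text{for all }\lambda.$$
Convolving with further probability measures preserves this bound, so again
$\nu_{g,W}(1)\le1/3$. This holds for every summand $W$. Hence the expected
value of $\fr_V(g)$ is at most $1/3$.
\end{proof}

\section{Normal $2$-Subgroups} \label{sec:two}

Throughout this section $k$ is algebraically closed of odd characteristic $p$,
and $G\le\GL(V)$ is finite and irreducible. We bound $\mu(G)$ when
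$O_2(G)\ne1$.

\begin{lem} \label{lem:nonelem}
 If $O_2(G)$ is not elementary abelian, then $\mu(G)\le3/8$.
\end{lem}

\begin{proof}
Let $W$ be an irreducible summand of $V$ for $O_2(G)$, let $d=\dim W$, and let
$H$ be the image of $O_2(G)$ in $\GL(W)$. These images are all isomorphic and
$O_2(G)$ embeds in their product, so $H$ is not elementary abelian. It is
enough to show that the mean of $\fr_W$ over $H$ is at most $3/8$. If $d=1$,
the mean is $1/|H|\le1/4$.

Let $d\ge2$. As $p\nmid|H|$, we may lift $W$ to an irreducible complex
representation, with character $\eta$, without changing the dimensions of
fixed spaces. We have $\operatorname{Re}\eta(h^2)\ge2\dim C_W(h^2)-d$, and the
mean of $\eta(h^2)$ is the Frobenius--Schur indicator, which is at most $1$. So
the mean of
$$\dim C_W(h^2)=\dim C_W(h)+\dim C_W(-h)$$
is at most $(d+1)/2$. Since $-1\in Z(H)$, the mean of $\fr_W$ is at most
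$(d+1)/(4d)\le3/8$.
\end{proof}

For the rest of the section fix an elementary abelian normal $2$-subgroup
$A\ne1$ of $G$. For $\chi\in\Hom(A,\FF_2)$ let $V_\chi$ be the subspace on
which each $a\in A$ acts as $(-1)^{\chi(a)}$. Put
$\Omega=\{\chi\mid V_\chi\ne0\}$. The group $G$ acts linearly on
$\Hom(A,\FF_2)$ so that $V_\chi g=V_{\chi g}$. By Clifford's theorem $\Omega$
is a single orbit, $0\notin\Omega$, and the spaces $V_\chi$ with
$\chi\in\Omega$ have equal dimensions. Write $G^\Omega$ for the induced
permutation group.

Let $x\in G$, and let $\chi\in\Omega$ lie in a cycle of $x$ of length $l$.
Define
$$t_x(\chi)=\begin{cases}
   1/l&\text{if }\chi+\chi x+\cdots+\chi x^{l-1}=0,\\
   1/(2l)&\text{otherwise.}\end{cases}$$
For $\delta\subseteq\Omega$ let $t_x(\delta)$ be the mean of $t_x$ over
$\delta$. The next lemma is a quantitative form of the coset argument used in
\cite[Lemma~4.2]{GM2}, which goes back to \cite{GM1}.

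\begin{lem} \label{lem:coset}
 If $x\in G$ is a $p'$-element, then $\mu(G)\le t_x(\Omega)$.
\end{lem}

\begin{proof}
The coset $xA$ lies in the $p'$-group $\langle x\rangle A$. Consider a cycle of
$x$ through $\chi$, with length $l$ and sum $\psi$, and put $e=\dim V_\chi$.
For $a\in A$, the fixed space of $xa$ on $\bigoplus_{i=0}^{l-1}V_{\chi x^i}$ is
isomorphic to the fixed space of $(xa)^l$ on $V_\chi$. There $(xa)^l$ acts as
$(-1)^{\psi(a)}x^l$. The dimension in question is at most $e$. If $\psi\ne0$,
each sign occurs for half of the $a\in A$, so its mean over $A$ is at most
$e/2$. Summing over the cycles, we see that the mean of $\fr_V$ over $xA$ is at
most $t_x(\Omega)$.
\end{proof}

A cycle of length $1$ or $2$ has nonzero sum. So $t_x$ is $1/2$ on fixed
points, $1/4$ on $2$-cycles, and at most $1/l$ on cycles of length $l\ge3$.
Consequently, if $r$ is a prime and $x$ is an $r$-element fixing a proportion
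$f$ of the points of $\delta$, then
\begin{equation} \label{eq:b}
 t_x(\delta)\le b_r(f):=\begin{cases}(1+f)/4&\text{if }r=2,\\
   (2+f)/6&\text{if }r=3,\\ (2+3f)/10&\text{if }r\ge5.\end{cases}
\end{equation}
The functions $b_r$ are affine and increasing, so \eqref{eq:b} can be averaged
over $x$.

\begin{lem} \label{lem:degree}
 Let $m=|\Omega|$.
 \begin{enumerate}[\rm(a)]
  \item If $m$ is odd, then $\mu(G)\le\frac12(1-1/m)$.
  \item If $p\nmid m$, then $\mu(G)\le1/3$.
  \item If $m$ is not a power of $p$, then $\mu(G)\le7/18$.
  \item If $p=3$ and $9\nmid m$, then $\mu(G)\le1/3$.
 \end{enumerate}
\end{lem}

\begin{proof}
(a) The mean of $\fr_V$ over $A$ is $1/2$, and $\fr_V(1)=1$. So $\fr_V(a)<1/2$
for some $a\in A$, and $m\,\fr_V(a)$ is an integer.

(b) This is the argument of \cite[Lemma~4.2(b)]{GM2}. By (a) we may take $m>1$.
A finite transitive group of degree greater than $1$ has a fixed point free
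element of prime power order \cite[Thm.~1]{FKS}. So for some prime $r$ there is
an $r$-element of $G$ without fixed points on $\Omega$. Then $r\mid m$, hence
$r\ne p$ and $\mu(G)\le b_r(0)\le1/3$.

(c) Let $r\ne p$ be a prime dividing $m$, and $R$ a Sylow $r$-subgroup of $G$.
Every $R$-orbit on $\Omega$ has length divisible by the $r$-part $m_r$ of $m$.
By orbit counting, the mean proportion of fixed points of the elements of $R$
is at most $1/m_r$. Hence
\begin{equation} \label{eq:syl}
 \mu(G)\le b_r(1/m_r).
\end{equation}
Now $b_2(1/2)=3/8$, $b_3(1/3)=7/18$, and $b_r(1/5)=13/50$ for $r\ge5$.

(d) Both $13/50$ and $b_2(1/4)=5/16$ are less than $1/3$. So (b) and
\eqref{eq:syl} leave only $m=3$ and $m=6$. The first case is covered by (a). In
the second, a Sylow $2$-subgroup has at most three orbits. Since the identity
fixes six points, some $2$-element fixes at most two, and
$\mu(G)\le b_2(1/3)=1/3$.
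\end{proof}

It remains to consider the case where $|\Omega|$ is a power of $p$. For $r=3$
the estimate \eqref{eq:b} is then too weak, and we have to show that enough
$3$-cycles have nonzero sum.

\begin{lem} \label{lem:onepart}
 Let $H\le G$ have an orbit $\delta$ on $\Omega$, and let $\Sigma$ be an
 $H$-invariant partition of $\delta$ into at least three parts. If $x\in H$ has
 prime power order and fixes exactly one part, then $t_x(\delta)\le1/3$.
\end{lem}

\begin{proof}
Let $x$ be an $r$-element. It fixes at most a third of the points of $\delta$,
so \eqref{eq:b} suffices unless $r=3$. Let $r=3$, and split $\delta$ into three
$x$-invariant sets: the set $F$ of fixed points of $x$, the set
$Z=\{\chi\in\delta\mid\chi(1+x+x^2)=0\}$, and the remainder $Y$. Then $Z$ is
the union of the $3$-cycles with sum zero. So $t_x$ is $1/2$ on $F$, is $1/3$
on $Z$, and is at most $1/6$ on $Y$. It is therefore enough to prove that
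$|F|\le|Y|$.

Let $\sigma_0$ be the part fixed by $x$, so that $F\subseteq\sigma_0$. Choose
$h\in H$ with $\sigma=\sigma_0h\ne\sigma_0$, and put $y=h^{-1}xh$. The only
part fixed by $y$ is $\sigma$, and the three sets attached to $y$ are
$Fh\subseteq\sigma$, $Zh$ and $Yh$. The parts $\sigma,\sigma x,\sigma x^2$ are
distinct.

Let $\psi\in Fh$. Then $\psi\notin F$. If also $\psi\notin Y$, then
$\psi=\psi x+\psi x^2$. Apply $1+y+y^2$ to this equation. The left side is sent
to $3\psi=\psi\ne0$, so one of $\psi x,\psi x^2$ is not in $Zh$. Neither lies
in $\sigma$, so this one is in $Yh$. We have shown that
$$|F|=|Fh|\le|Y\cap\sigma|+|Yh\cap\sigma x|+|Yh\cap\sigma x^2|.$$
The set $Y$ is $x$-invariant, and $\sigma$ lies in an $x$-orbit of at least
three parts. Thus $|Y\cap\sigma|\le|Y|/3$. The same argument with $y$ in place
of $x$ bounds each of the other two terms by $|Y|/3$.
\end{proof}

\begin{lem} \label{lem:prim}
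 Let $X$ be a primitive permutation group of even order whose degree $q$ is a
 power of the odd prime $p$. Then a Sylow $2$-subgroup $S$ of $X$ fixes at most
 $q/p$ points.
\end{lem}

\begin{proof}
If $X$ has an abelian minimal normal subgroup, it is a group of affine maps of
an $\FF_p$-space, and every nonidentity element fixes at most $q/p$ points.

Otherwise let $T$ be a simple factor of a minimal normal subgroup. It is normal
in a transitive group, so its orbits have a common length $q_0>1$ dividing $q$.
By the list in \cite[Thm.~1]{Gu}, a nonabelian simple transitive group of prime
power degree is either $2$-transitive, or is $\PSU_4(2)$ on $27$ points with
subdegrees $1,10,16$. So on each of its orbits $T$ has only even nontrivial
subdegrees. As $T$ is subnormal, $S\cap T$ is a Sylow $2$-subgroup of $T$. If
it fixes a point $\alpha$, it is a Sylow subgroup of $T_\alpha$, and so fixes
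no point of a $T_\alpha$-orbit of even length. Thus $S$ fixes at most one point
in each $T$-orbit, and at most $q/q_0\le q/p$ points in all.
\end{proof}

\begin{prop} \label{prop:cp}
 If $G^\Omega$ is not a $p$-group, then $\mu(G)\le c_p$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:degree}(c) we may assume that $|\Omega|$ is a power of $p$.
If $|G^\Omega|$ is even, let $r=2$. Otherwise let $r$ be the largest prime
other than $p$ dividing $|G^\Omega|$. Let $R$ be a Sylow $r$-subgroup of $G$.

Take a maximal chain of $G$-invariant partitions of $\Omega$, running from
$\{\Omega\}$ to the partition into points. Let $\Delta$ be the last member on
which $R$ acts trivially, and let $\Sigma$ be the next one. Fix
$\delta\in\Delta$, and let $\Sigma_\delta$ be the set of parts of $\Sigma$
inside $\delta$. By maximality of the chain, the stabilizer $G_\delta$ induces
a primitive group $X$ on $\Sigma_\delta$, whose degree $q$ is a power of $p$.
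Up to isomorphism $X$ is independent of $\delta$. Since $R$ acts nontrivially
on $\Sigma$, it follows that $r$ divides $|X|$. Moreover $R\le G_\delta$, so
$R$ maps onto a Sylow $r$-subgroup $S\ne1$ of $X$.

Let $\tau$ be the mean of $t_x(\delta)$ over $x\in R$. As $\delta$ is
arbitrary, by Lemma~\ref{lem:coset} it suffices to show that $\tau\le c_p$. Let
$f$ be the mean proportion of fixed points of the elements of $S$ on
$\Sigma_\delta$. A fixed point in $\delta$ lies in a fixed part, so
$\tau\le b_r(f)$.

If $r=2$, then $S$ has at most $(q+q/p)/2$ orbits by Lemma~\ref{lem:prim}.
Hence $f\le(p+1)/(2p)$ and $\tau\le(3p+1)/(8p)$.

Now let $r$ be odd. Then $X$ has odd order, so it is solvable and hence affine.
Its nonidentity elements fix at most $q/p$ points, and therefore
$$f\le\frac1{|S|}+\Big(1-\frac1{|S|}\Big)\frac1p.$$
If $r\ge5$, this gives $f\le7/15$ and $\tau\le17/50<7/18$. So let $r=3$. Then
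$p\ge5$ and $X$ is a $\{3,p\}$-group. If $|S|\ge9$, then $f\le13/45<1/3$ and
$\tau<7/18$.

Finally let $|S|=3$. A point stabilizer $X_0$ has order $3p^i$ for some $i$. By
Sylow's theorem it has a normal Sylow $p$-subgroup. This is trivial, as $X_0$
is an irreducible linear group over $\FF_p$. So $X_0$ is irreducible of order
$3$, and each nonidentity element of $S$ fixes exactly one member of
$\Sigma_\delta$. By Lemma~\ref{lem:onepart}, $t_x(\delta)\le1/3$ for two thirds
of the elements $x\in R$. For the others $t_x(\delta)\le1/2$. Thus
$\tau\le\frac23\cdot\frac13+\frac13\cdot\frac12=\frac7{18}$.
\end{proof}

\section{The General Case} \label{sec:general}

We now combine the results of the last two sections.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume that $\mu(G)>1/3$. Infinite irreducible groups satisfy $\mu\le1/3$ by
\cite[Cor.~1.4]{GM2}, so $G$ is finite. By Theorem~\ref{thm:GM} we have $p>0$.
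The module $V\otimes_k\bar k$ is a direct sum of Galois conjugates of an
irreducible module $W$. Then $\fr_V=\fr_W$ on $G$. In particular $W$ is
faithful and gives the same value of $\mu(G)$. We apply
Sections~\ref{sec:comp} and~\ref{sec:two} to $W$.

By Proposition~\ref{prop:comp}, $G$ has no component. Suppose that
$O_r(G)\ne1$ for a prime $r$. Then $r\ne p$, and $G$ has an elementary abelian
normal $r$-subgroup acting on $W$ as a sum of nontrivial linear characters. The
mean of $\fr_W$ over this subgroup is $1/r$, so $r=2$. Hence $F^*(G)=O_2(G)$
and $p$ is odd.

Let $A\ne1$ be any elementary abelian normal $2$-subgroup of $G$, and let
$\Omega$ be the set of its characters on $W$. These characters take values
$\pm1$, so they are also the characters of $A$ on $V$. Thus $V$ is the direct
sum of $|\Omega|$ eigenspaces of $A$, permuted transitively by $G$. In
particular $|\Omega|$ divides $n$. Lemma~\ref{lem:degree}(b) shows that $p$
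divides $|\Omega|$, which proves~(a).

For (c), we may assume by Lemma~\ref{lem:nonelem} that $O_2(G)$ is elementary
abelian, and take $A=O_2(G)=F^*(G)$. The kernel of the action on $\Omega$ is
then $C_G(A)=A$. If $G/A$ is a $p$-group, $G$ is of code type. Otherwise
Proposition~\ref{prop:cp} applies.

We turn to (b). If $G=A\rtimes P$ is of code type, then $|\Omega|$ is a power
of $p$ dividing $n$, and Lemma~\ref{lem:degree}(a) gives the bound. Otherwise
$\mu(G)\le c_p$ by (c). Lemma~\ref{lem:degree}(d) excludes $n_p=3$. If $n_p=5$,
then $c_p=2/5=\frac12(1-1/n_p)$. If $n_p\ge7$, then
$c_p\le5/12<3/7\le\frac12(1-1/n_p)$.
\end{proof}

Corollary~\ref{cor:third} follows at once, using (b) when $n_p=3$.

\section{Prime Degree} \label{sec:prime}

In prime degree, Lemma~\ref{lem:onepart} removes all exceptions that are not of
code type.

\begin{proof}[Proof of Theorem~\ref{thm:prime}]
Let $p$ be odd. The semisimple elements of $G(C)$ are those of $C$, and a word
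of weight $w$ has a fixed space of dimension $p-w$. So $\mu(G(C))>1/3$ exactly
when all weights are less than $2p/3$. We remark that $G(C)$ is irreducible
for any such $C\ne0$: as $C$ is not the repetition code and $p$ is prime, the
$p$ coordinate functions on $C$ are distinct.

Conversely, let $n$ be prime and $\mu(G)>1/3$. By Theorem~\ref{thm:main} and
its proof, $G$ is finite, $n=p$ is odd, and a minimal normal subgroup $A$ is a
$2$-group with $p$ eigenspaces on $V$. These are lines, so $V$ is absolutely
irreducible and Section~\ref{sec:two} applies.

Let $P$ be a Sylow $p$-subgroup of $G^\Omega$; it is generated by a $p$-cycle.
Suppose that $P\ne G^\Omega$. Then $G^\Omega$ has no normal $p$-complement,
since its nontrivial normal subgroups are transitive. By Burnside's transfer
theorem $P$ is properly contained in its normalizer, which is a subgroup of
$\AGL_1(p)$. So for some prime $r\ne p$, an $r$-element of $G$ fixes exactly
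one point of $\Omega$. Lemmas~\ref{lem:onepart} and~\ref{lem:coset} now give
$\mu(G)\le1/3$, a contradiction.

Hence $|G^\Omega|=p$. The kernel $C\ge A$ of the action on $\Omega$ is
diagonal. So it is abelian, and lies in the $2$-group $F^*(G)$. If $C$ were not
elementary abelian, its $p$ conjugate characters on $V$ would have order at
least $4$, and the mean of $\fr_V$ over $C$ would be at most $1/4$. Thus $C$
consists of diagonal matrices with entries $\pm1$. Take $x\in G$ of order $p$
and $v\ne0$ in an eigenspace of $A$. With respect to the basis
$v,vx,\ldots,vx^{p-1}$ we have $G=G(C)$.
\end{proof}

\section{Examples} \label{sec:ex}

Finally we construct the groups required for Theorem~\ref{thm:sharp}. They are
built from sets of linear forms with small bias, in a one-sided version of the
sense of \cite{NN}. Random orbits were used to obtain sets with small Fourier
coefficients by Alon, Lubotzky and Wigderson \cite{ALW} and by Meshulam and
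Wigderson \cite{MW}. Irreducibility forces us to use a single orbit, and the
acting group has to be a $p$-group, so we give a direct argument.

\begin{lem} \label{lem:bias}
 Let $r\ne p$ be primes and $\epsilon>0$. There exist a finite $p$-group $P$, a
 finite $\FF_rP$-module $B$ and a $P$-orbit $\Phi$ of nonzero linear forms on
 $B$ such that
 $$|\{\varphi\in\Phi\mid\varphi(b)=0\}|\ge(1/r-\epsilon)|\Phi|
   \qquad\text{for all }b\in B.$$
\end{lem}

\begin{proof}
Let $K=\FF_r(\zeta)$ with $\zeta$ of order $p$, let $\Tr\colon K\to\FF_r$ be
the trace, and let $\psi\colon\FF_r\to\CC^\times$ be a nontrivial additive
character. Put
$$\beta(y)=\frac1p\sum_{e=0}^{p-1}\psi(\Tr(\zeta^ey))\qquad(y\in K).$$
The mean of $\beta$ over $K$ is $0$. If $|\beta(y)|=1$, then $\Tr(\zeta^ey)$ is
independent of $e$. As $\sum_e\zeta^e=0$ and $p\ne r$, this value is $0$, and
then $y=0$ because the powers of $\zeta$ span $K$. So the mean $\gamma$ of
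$|\beta|$ is less than $1$. Fix $s\ge1$ with $\gamma^s\le\epsilon/2$.

Let $N$ be a large power of $p$, let $I=\ZZ/N\ZZ$, and let $B=K^I$. The
$p$-group $P=\langle\zeta\rangle\wr I$ acts monomially on $B$. For $v\in K^I$
let $\Phi_v$ be the orbit of the form $b\mapsto\sum_i\Tr(v_ib_i)$. A uniformly
random member of $\Phi_v$ is $b\mapsto\sum_i\Tr(\zeta^{e_i}v_{i+j}b_i)$, with
the $e_i$ and $j$ independent and uniform. So the mean of $\psi(\varphi(b))$
over $\varphi\in\Phi_v$ is
$$S_v(b)=\frac1N\sum_{j\in I}\ \prod_{i:\,b_i\ne0}\beta(v_{i+j}b_i).$$
Define $T_v(b)$ in the same way with $|\beta|$ in place of $\beta$.

Choose $v$ uniformly at random, and let $b$ have $w$ nonzero coordinates, where
$1\le w\le s$. Then $S_v(b)$ has expectation $0$ and $T_v(b)$ has expectation
$\gamma^w$. Changing one coordinate of $v$ affects at most $s$ summands, so it
changes $\operatorname{Re}S_v(b)$ and $T_v(b)$ by at most $2s/N$. McDiarmid's
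inequality \cite{McD} says that a real function of $N$ independent variables,
which changes by at most $c$ when one variable is changed, deviates from its
expectation by $\eta$ or more with probability at most
$2\exp(-2\eta^2/(Nc^2))$. For $\eta=\epsilon/2$ and $c=2s/N$ this is
$2\exp(-\epsilon^2N/(8s^2))$. There are at most $(N|K|)^s$ vectors $b$ to
consider. Hence for large $N$ there is $v\ne0$ such that
$\operatorname{Re}S_v(b)\ge-\epsilon$ whenever $w\le s$, and
$T_v(b)\le\epsilon$ whenever $w=s$.

If $b$ has more than $s$ nonzero coordinates, let $b'$ be obtained by keeping
$s$ of them and replacing the rest by $0$. Then
$|S_v(b)|\le T_v(b')\le\epsilon$. So $\operatorname{Re}S_v(b)\ge-\epsilon$ for
every $b\in B$, while $S_v(0)=1$. The proportion of $\varphi\in\Phi_v$ with
$\varphi(b)=0$ equals $\frac1r\sum_{c\in\FF_r}S_v(cb)$, and this is at least
$1/r-\epsilon$.
\end{proof}

From now on $k$ is algebraically closed of characteristic $p>0$. We use twice
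the fact that a monomial group is irreducible if it permutes the basis lines
transitively and has a diagonal subgroup acting on them by distinct characters.

\begin{example} \label{ex:half}
 Let $P,B,\Phi$ be as in Lemma~\ref{lem:bias}, and let $\xi\in k^\times$ have
 order $r$. Let $V$ have a basis $e_\varphi$, $\varphi\in\Phi$. Let $P$ permute
 this basis as it permutes $\Phi$, and put
 $e_\varphi b=\xi^{\varphi(b)}e_\varphi$ for $b\in B$. The image $G$ of
 $B\rtimes P$ in $\GL(V)$ is nontrivial and irreducible. Its $p'$-elements come
 from $B$, so $\mu(G)\ge1/r-\epsilon$. We may take $r=2$ if $p$ is odd, and
 $r=3$ if $p=2$.
\end{example}

\begin{example} \label{ex:cp}
 Let $p$ be odd. We start from a prime $r$, a group $D$, an $\FF_2D$-module
 $E$, a $D$-orbit $\Omega_0$ of nonzero linear forms on $E$, and a number
 $\kappa$, chosen in one of two ways.
 \begin{enumerate}[\rm(i)]
  \item $p\ge5$, $r=3$, $D$ is cyclic of order $3$ acting irreducibly on
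   $E=\FF_2^2$, $\Omega_0$ consists of the three nonzero forms, and
   $\kappa=1/3$.
  \item $r=2$, $D$ is dihedral of order $2p$, $E=\FF_2^p$ is its natural
   permutation module, $\Omega_0$ consists of the coordinate forms, and
   $\kappa=(p+1)/(4p)$.
 \end{enumerate}
 In both cases there is an epimorphism $\theta\colon D\to\FF_r$ whose kernel is
 a $p$-group.

 Take $P,B,\Phi$ from Lemma~\ref{lem:bias} for the prime $2$. Put
 $A_0=B\otimes E$ and $H=A_0\rtimes(P\times D)$, and regard $\theta$ as a map
 on $H$. The forms $\varphi\otimes\chi$ on $A_0$, with $\varphi\in\Phi$ and
 $\chi\in\Omega_0$, are nonzero and distinct, and form one orbit of
 $P\times D$. As in Example~\ref{ex:half} they give a monomial $kH$-module $W$
 with basis indexed by $\Phi\times\Omega_0$.

 A $p'$-element of $H$ has the form $h=da$, with $a\in A_0$ and $d$ a
 $p'$-element of $D$. Here $d=1$ if and only if $\theta(h)=0$. For a cycle $c$
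 of $d$ on $\Omega_0$ let $\chi_c$ be its sum, and put
 $b_c=(1\otimes\chi_c)(a)\in B$. Then $\dim C_W(h)$ is the number of pairs
 $(\varphi,c)$ with $\varphi(b_c)=0$. So each cycle contributes at least
 $(1/2-\epsilon)|\Phi|$, and contributes $|\Phi|$ if $\chi_c=0$. If $d\ne1$,
 there is one cycle, with sum zero, in case~(i), and there are $(p+1)/2$ cycles
 in case~(ii). Therefore
 \begin{equation} \label{eq:H}
  \fr_W(h)\ge\begin{cases}1/2-\epsilon&\text{if }\theta(h)=0,\\
   \kappa-\epsilon&\text{if }\theta(h)\ne0.\end{cases}
 \end{equation}

 Next take $P',B',\Phi'$ from Lemma~\ref{lem:bias} for the prime $r$. Let $M$
 be the group of all tuples $(h_\varphi)\in H^{\Phi'}$ for which there is
 $b\in B'$ with $\theta(h_\varphi)=\varphi(b)$ for all $\varphi\in\Phi'$. The
 group $P'$ acts on $M$ by permuting coordinates. Let $G$ be the image of
 $M\rtimes P'$ on $V=\bigoplus_{\varphi\in\Phi'}W$. Since $M$ contains
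 $A_0^{\Phi'}$ and projects onto $H$ in each coordinate, $G$ is irreducible.
 Some $r$-element of $M$ permutes the eigenspaces of $A_0^{\Phi'}$
 nontrivially. So the $p'$-elements of $G$ do not all commute, and $G$ is not
 of code type.

 Every $p'$-element $g\in G$ is the image of a $p'$-element
 $(h_\varphi)\in M$. The proportion $\alpha$ of coordinates with
 $\theta(h_\varphi)=0$ is at least $1/r-\epsilon$. By \eqref{eq:H},
 $$\fr_V(g)\ge\kappa+\alpha\Big(\frac12-\kappa\Big)-\epsilon
   \ge\kappa+\frac1r\Big(\frac12-\kappa\Big)-2\epsilon.$$
 Thus $\mu(G)\ge7/18-2\epsilon$ in case~(i), and
 $\mu(G)\ge(3p+1)/(8p)-2\epsilon$ in case~(ii).
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The upper bounds are given by Theorem~\ref{thm:main}. Example~\ref{ex:half}
gives the lower bounds in (a). For (b) use Example~\ref{ex:cp}, with case~(ii)
if $p\le7$ and case~(i) if $p\ge11$.
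\end{proof}

\end{document}
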